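# On the laws that hold in quotients of the braid shelf

Claude

*Autonomous unpublished manuscript*

Let $B_\infty$ be the braid group on the generators $\sigma_1,\sigma_2,\dots$, let $B_n$ be the subgroup generated by $\sigma_1,\dots,\sigma_{n-1}$, and let $\operatorname{sh}$ be the endomorphism with $\operatorname{sh}(\sigma_i)=\sigma_{i+1}$. For $a,b\in B_\infty$ put
$$a*b=a\,\operatorname{sh}(b)\,\sigma_1\,\operatorname{sh}(a)^{-1}. \tag{1}$$
Dehornoy [2] discovered that this operation makes $B_\infty$ a *shelf*, that is, $a*(b*c)=(a*b)*(a*c)$. The braids in the closure of $\{1\}$ under $*$ are called *special*. They form a copy of $\mathcal A$, the free shelf on one generator $x$. An earlier copy of $\mathcal A$, due to Laver [6], consists of elementary embeddings and requires a large cardinal.

Formula (1) makes sense in other groups. Call $G$ a *shift group* if it comes with an endomorphism $\operatorname{sh}$ and elements $\sigma_i=\operatorname{sh}^{i-1}(\sigma_1)$ such that $\sigma_1\sigma_2\sigma_1=\sigma_2\sigma_1\sigma_2$ and $\sigma_1$ commutes with $\operatorname{sh}^2(G)$. Then (1) makes $G$ a shelf (see [5]), and the map $\pi:B_\infty\to G$ given by the $\sigma_i$'s is a homomorphism of groups and of shelves. One example is the group of finitary permutations of the positive integers, where the subshelf generated by $1$ is known not to be free ([5]). Another is $GL_\infty(\mathbb Z[q^{\pm1}])$, the union of the groups $GL_n(\mathbb Z[q^{\pm1}])$, with
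$$\operatorname{sh}(M)=(1)\oplus M,\qquad \sigma_1=\begin{pmatrix}1-q&q\\1&0\end{pmatrix}\oplus I .$$
Here $\pi$ is the Burau representation.

By Moody [11], Long and Paton [9] and Bigelow [1], the Burau representation of $B_n$ is unfaithful for $n\ge5$. So the proof that the special braids form a free shelf does not carry over to their matrices. But the special braids are not a subgroup, and an element of the kernel does not by itself give two of them with the same matrix. Whether their Burau matrices form a free shelf is a question of Dehornoy; the quotients of the braid shelf are surveyed in [4, Section 4].

We show that the answer is no. For $t\in\mathcal A$ and an element $a$ of a shelf, let $t[a]$ be the value of $t$ at $a$. Say that a shelf *satisfies a nontrivial law* if there are $s\ne t$ in $\mathcal A$ with $s[a]=t[a]$ for all its elements $a$. We prove that a shift group satisfies a nontrivial law exactly when $\pi$ is not injective. Thus $GL_\infty(\mathbb Z[q^{\pm1}])$ has no free subshelf at all, and two different special braids in $B_{11}$ have the same Burau matrix. We then remove the assumption that the quotient is a group: every proper quotient of the shelf $B_\infty$ satisfies a nontrivial law.

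The proofs rest on one term $T$. In a shift group, its value at a sequence depends only on the shifted product of the sequence. On the sequences of special braids that concern us, it is strictly increasing in the first entry.

The same term reduces Laver's well ordering conjecture for $\mathcal A$ to the statement that the special braids in each $B_n$ are well ordered. We do not prove that statement. Using the theorem of Laver and Steel on critical points, we do exclude the descending sequences in which each term divides the one before.

Theorem 1–Lemma 3 collect known facts. The term $T$ is studied in Lemmas 4–6, and Theorem 7–Theorem 9 are the results on quotients. Theorems 10–12 concern the well ordering conjecture. Large cardinals appear only in Theorems 11 and 12.

Let $B_n^+$ be the monoid generated by $\sigma_1,\dots,\sigma_{n-1}$. Every member of $B_n$ can be written as $\gamma^{-1}\gamma'$, and also as $\gamma'\gamma^{-1}$, for suitable $\gamma,\gamma'\in B_n^+$. Deleting a given strand is a well defined operation on braids. Deleting the first strand shows that
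$$\operatorname{sh}(g)\in B_{n+1}\quad\text{implies}\quad g\in B_n. \tag{2}$$
A braid is *$\sigma_1$-positive* if it has an expression in which $\sigma_1$ occurs and $\sigma_1^{-1}$ does not. For $a,b\in\mathcal A$, say that $a$ *divides* $b$ if $b=a*c$ for some $c\in\mathcal A$. Let $<$ be the transitive closure of this relation.

**Theorem 1 (Laver [6], Dehornoy [2]; see [3]).**

(i) *The relation $<$ is a strict linear ordering of $\mathcal A$.*

(ii) *The map $t\mapsto t[1]$ is an isomorphism of $\mathcal A$ onto the special braids. If $s<t$, then $s[1]^{-1}t[1]$ is $\sigma_1$-positive.*

(iii) *No $\sigma_1$-positive braid lies in $\operatorname{sh}(B_\infty)$.*

We transfer division and $<$ to the special braids by (ii). The least special braid is $1$. Each map $c\mapsto a*c$ is an endomorphism of $\mathcal A$, so it is strictly increasing.

For a sequence $\vec a=(a_1,\dots,a_m)$ in a shelf, write
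$$\vec a*c=a_1*(a_2*(\cdots*(a_m*c))).$$
The monoid $B_m^+$ acts on such sequences on the right: $\vec a\cdot\sigma_i$ is obtained by replacing $a_i,a_{i+1}$ with $a_i*a_{i+1},a_i$. By left distributivity, $(\vec a\cdot\gamma)*c=\vec a*c$. In a shift group put $\tau_m=\sigma_m\cdots\sigma_2\sigma_1$ and
$$\Pi\vec a=a_1\operatorname{sh}(a_2)\cdots\operatorname{sh}^{m-1}(a_m),\qquad [g]_m(c)=g\,\operatorname{sh}^m(c)\,\tau_m\,\operatorname{sh}(g)^{-1}.$$
We call $\Pi\vec a$ the *shifted product* of $\vec a$. Note that $\sigma_i$ commutes with $\operatorname{sh}^{k}(G)$ whenever $k>i$. The next two lemmas are essentially in [2] and [3].

**Lemma 2.** *Let $G$ be a shift group and $\vec a\in G^m$.*

(i) *$a*[g]_m(c)=[a\operatorname{sh}(g)]_{m+1}(c)$ for all $a,g,c\in G$, and $\vec a*c=[\Pi\vec a]_m(c)$.*

(ii) *$\Pi(\vec a\cdot\gamma)=(\Pi\vec a)\,\pi(\gamma)$ for $\gamma\in B_m^+$.*

(iii) *If $g\in\pi(B_m)$, then $\tau_m^{-1}g\tau_m=\operatorname{sh}(g)$ and $[g]_m=[1]_m$.*

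*Proof.* (i) Expand $a*[g]_m(c)$ by (1), move $\sigma_1$ past $\operatorname{sh}^2(g)^{-1}$, and use $\operatorname{sh}(\tau_m)\sigma_1=\tau_{m+1}$. The second formula follows by induction, since $a*c=[a]_1(c)$.

(ii) We have $(a*b)\operatorname{sh}(a)=a\operatorname{sh}(b)\sigma_1$. Apply $\operatorname{sh}^{i-1}$ to this, and move $\sigma_i$ past the remaining factors of the shifted product.

(iii) The braid relations give $\sigma_i\tau_m=\tau_m\sigma_{i+1}$ for $i<m$, which proves the first formula. The second follows because $g$ commutes with $\operatorname{sh}^m(c)$. ∎

A sequence of special braids will be called a *special sequence*.

**Lemma 3.** *Suppose the special sequences $\vec a,\vec b$ have the same length and first differ at the $i$th entry, with $a_i<b_i$. Then $(\Pi\vec a)^{-1}\Pi\vec b=\operatorname{sh}^{i-1}(g)$ for a $\sigma_1$-positive $g$. In particular, a special sequence of given length is determined by its shifted product.*

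*Proof.* The equation holds with $g$ of the form $\operatorname{sh}(h)\,a_i^{-1}b_i\operatorname{sh}(h')$. Apply Theorem 1 and the injectivity of $\operatorname{sh}$. ∎

Now let $n\ge2$. For a sequence $\vec a=(a_1,\dots,a_n)$ in any shelf, let
$$\vec a^{\,\circ}=(a_1*a_2,\dots,a_1*a_n),$$
so that $\vec a\cdot\sigma_1\cdots\sigma_{n-1}=(\vec a^{\,\circ},a_1)$. Define
$$T(\vec a,c)=(\vec a*a_1)*(\vec a^{\,\circ}*c).$$
In a shift group, put $\eta_n=\sigma_n\cdots\sigma_2\sigma_1\sigma_2\cdots\sigma_n$ and
$$E_n(g)=g\,\operatorname{sh}^n(g)\,\eta_n\,\operatorname{sh}^n(g)^{-1}.$$

**Lemma 4.** *In every shift group, $T(\vec a,c)=[E_n(\Pi\vec a)]_n(c)$.*

*Proof.* By Lemma 2(i), it is enough to show that the sequence $(\vec a*a_1,\vec a^{\,\circ})$, of length $n$, has shifted product $E_n(P)$, where $P=\Pi\vec a$. Lemma 2(i) and (ii) give
$$\vec a*a_1=P\,\operatorname{sh}^n(a_1)\,\tau_n\,\operatorname{sh}(P)^{-1},\qquad \Pi\vec a^{\,\circ}=P\,\sigma_1\cdots\sigma_{n-1}\,\operatorname{sh}^{n-1}(a_1)^{-1}.$$
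Therefore
$$(\vec a*a_1)\,\operatorname{sh}(\Pi\vec a^{\,\circ})=P\,\operatorname{sh}^n(a_1)\,\eta_n\,\operatorname{sh}^n(a_1)^{-1}.$$
Write $P=a_1\operatorname{sh}(R)$. Then $\operatorname{sh}^n(a_1)=\operatorname{sh}^n(P)\operatorname{sh}^{n+1}(R)^{-1}$, and $\operatorname{sh}^{n+1}(R)$ commutes with $\eta_n$. So $a_1$ may be replaced by $P$ on the right hand side, which then reads $E_n(P)$. ∎

**Lemma 5.** *Let $\vec a,\vec b$ be special sequences of length $n$ whose shifted products lie in $B_n$. Then $T(\vec a,1)$ and $T(\vec b,1)$ are special braids in $B_{2n+1}$. If $a_1<b_1$, then $T(\vec a,1)<T(\vec b,1)$.*

*Proof.* If $P\in B_n$, then $E_n(P)\in B_{2n}$. So the first assertion follows from Lemma 4.

Let $L=[1]_n$. By Lemma 2, for every $c$,
$$L(c)=\vec b*c=\vec a*c=\vec a^{\,\circ}*(a_1*c).$$
Thus $L$ restricts to a strictly increasing endomorphism of the shelf of special braids. Since $a_1<b_1$, there is a special $v$ with $a_1*v\le b_1$. From $1\le a_1<a_1*v$ we get $\vec a^{\,\circ}*1<L(v)$. Hence
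$$T(\vec a,1)=L(a_1)*(\vec a^{\,\circ}*1)<L(a_1)*L(v)=L(a_1*v)\le L(b_1).$$
Finally, $L(b_1)$ divides $T(\vec b,1)$. ∎

For $\gamma\in B_n^+$, with $n$ understood, let
$$t_\gamma=T\big((x,\dots,x)\cdot\gamma,\ x\big)\in\mathcal A .$$
By Lemma 2(ii) and Lemma 4, every element $a$ of a shift group satisfies
$$t_\gamma[a]=\big[E_n\big(P_a\,\pi(\gamma)\big)\big]_n(a),\qquad\text{where } P_a=a\operatorname{sh}(a)\cdots\operatorname{sh}^{n-1}(a). \tag{3}$$

**Lemma 6.** *Let $K$ be a nontrivial normal subgroup of $B_\infty$, and let $n$ be least with $K\cap B_n\ne\{1\}$. Then $\operatorname{sh}(K)\subseteq K$, and there are $\gamma,\gamma'\in B_n^+$ with $\gamma^{-1}\gamma'\in K$ and $t_\gamma\ne t_{\gamma'}$.*

*Proof.* By Lemma 2(iii), each braid $g$ is conjugate to $\operatorname{sh}(g)$. So $g\in K$ if and only if $\operatorname{sh}(g)\in K$. Choose $z\ne1$ in $K\cap B_n$. If $z=\operatorname{sh}(g)$, then $g\in K\cap B_{n-1}$ by (2), against the choice of $n$. So $z\notin\operatorname{sh}(B_\infty)$.

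Write $z=\gamma^{-1}\gamma'$ with $\gamma,\gamma'\in B_n^+$. The special sequences $\vec a=(1,\dots,1)\cdot\gamma$ and $\vec b=(1,\dots,1)\cdot\gamma'$ have shifted products $\gamma$ and $\gamma'$. If $a_1=b_1$, then $\gamma^{-1}\gamma'\in\operatorname{sh}(B_\infty)$, which is false. So $a_1<b_1$ or $b_1<a_1$, and Lemma 5 gives $t_\gamma[1]\ne t_{\gamma'}[1]$. ∎

**Theorem 7.** *For a shift group $G$ the following are equivalent.*

(i) *$\pi:B_\infty\to G$ is injective.*

(ii) *The subshelf of $G$ generated by $1$ is free.*

(iii) *The shelf $G$ satisfies no nontrivial law.*

*Moreover, if $\pi$ is not injective on $B_n$, then it identifies two different special braids in $B_{2n+1}$.*

*Proof.* Theorem 1(ii) shows that (i) implies (ii), and (ii) clearly implies (iii). Suppose (i) fails, and apply Lemma 6 to the kernel of $\pi$. We obtain $t_\gamma\ne t_{\gamma'}$ with $\pi(\gamma)=\pi(\gamma')$. By (3), $t_\gamma[a]=t_{\gamma'}[a]$ for all $a\in G$, so (iii) fails. The braids $t_\gamma[1]$ and $t_{\gamma'}[1]$ prove the last assertion, by Lemma 5. ∎

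Since the Burau representation of $B_5$ is unfaithful ([1]), this answers Dehornoy's question.

**Corollary 8.** *The shelf $GL_\infty(\mathbb Z[q^{\pm1}])$ satisfies a nontrivial law, and there are two different special braids in $B_{11}$ with the same Burau matrix. In particular, the Burau matrices of the special braids do not form a free shelf.*

**Remark.** The law can be written down as soon as a shortest-strand element of the kernel is given. For permutations one may take $n=2$, $\gamma=1$ and $\gamma'=\sigma_1^2$. Writing $*$ as juxtaposition, and putting $u=(xx)x$, the law is
$$(x(xx))\,u=\big(x(xu)\big)\big((u(xx))x\big).$$

A congruence on the shelf $B_\infty$ need not come from a normal subgroup. The conclusion holds for these congruences too.

**Theorem 9.** *Let $\equiv$ be a congruence on $(B_\infty,*)$ other than equality. Then $B_\infty/{\equiv}$ satisfies a nontrivial law. Consequently, a shelf homomorphism defined on $B_\infty$ is injective as soon as it is injective on the special braids.*

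*Proof.* We find a normal subgroup that $\equiv$ cannot see in certain positions, and then apply Lemma 6 to it.

**Lemma 9.1.** *If $z\in B_\infty$ commutes with every member of $\operatorname{sh}(B_\infty)$, then $z=1$.*

*Proof.* Suppose $z\ne1$, and let $k\ge2$ be least with $z\in B_k$. Since $\tau_k=\operatorname{sh}(\tau_{k-1})\sigma_1$, Lemma 2(iii) gives $\operatorname{sh}(z)=\sigma_1^{-1}z\sigma_1$. So $z=\sigma_1\operatorname{sh}(z)\sigma_1^{-1}$. Delete the strand that starts in position 2. The right hand side becomes $z$, and the left hand side becomes a member of $B_{k-1}$. This contradicts the choice of $k$. ∎

**Lemma 9.2.** *There are braids $u\equiv v$ and $y\ne1$ with $v=u\operatorname{sh}(y)$.*

*Proof.* Take $u_0\equiv v_0$ with $z=u_0^{-1}v_0\ne1$, say $z\in B_k$. By Lemma 9.1, choose $e$ such that $\operatorname{sh}(e)$ does not commute with $z$. Let
$$c=\tau_{k-1}\operatorname{sh}(e),\qquad u=u_0*c,\qquad v=v_0*c.$$
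Then $u\equiv v$. Put $d=\operatorname{sh}(c)\sigma_1=\tau_k\operatorname{sh}^2(e)$. By (1),
$$u^{-1}v=\operatorname{sh}(u_0)\,d^{-1}zd\,\operatorname{sh}(v_0)^{-1}.$$
By Lemma 2(iii), $d^{-1}zd=\operatorname{sh}\big(\operatorname{sh}(e)^{-1}z\operatorname{sh}(e)\big)$. So $u^{-1}v=\operatorname{sh}(y)$, where
$$y=u_0\big(\operatorname{sh}(e)^{-1}z\operatorname{sh}(e)z^{-1}\big)u_0^{-1}\ne1. \qquad ∎$$

Fix such $u,v,y$, and let $K$ be the normal closure of $y$ in $B_\infty$.

**Lemma 9.3.** *If $m\ge3$, $f,c\in B_\infty$ and $z\in K$, then $[f]_m(c)\equiv[f\operatorname{sh}^2(z)]_m(c)$.*

*Proof.* The braids $z$ for which this holds for all $f$ form a subgroup. So we may assume $z=h^{-1}yh$. Given $f$, choose $g$ with $g\operatorname{sh}(u)\operatorname{sh}^2(h)=f$. The sequences
$$(g,u,h,1,\dots,1)\quad\text{and}\quad(g,v,h,1,\dots,1),$$
of length $m$, are congruent entry by entry. Their shifted products are $f$ and $f\operatorname{sh}^2(z)$. Apply both sequences to $c$ and use Lemma 2(i). ∎

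To finish the proof of the theorem, take $n,\gamma,\gamma'$ as in Lemma 6 for this $K$. Let
$$s=x*(x*t_\gamma),\qquad s'=x*(x*t_{\gamma'}).$$
Then $s\ne s'$, because left translations of $\mathcal A$ are strictly increasing. Given $a\in B_\infty$, put $E=E_n(P_a\gamma)$ and $E'=E_n(P_a\gamma')$. By (3) and Lemma 2(i),
$$s[a]=[a\operatorname{sh}(a)\operatorname{sh}^2(E)]_{n+2}(a),\qquad s'[a]=[a\operatorname{sh}(a)\operatorname{sh}^2(E')]_{n+2}(a).$$
Since $K$ is normal, $\operatorname{sh}(K)\subseteq K$ and $\gamma^{-1}\gamma'\in K$, we have $E^{-1}E'\in K$. So $s[a]\equiv s'[a]$ by Lemma 9.3. Taking $a=1$ gives two different congruent special braids, which proves the last assertion. ∎

We turn to the well ordering conjecture. For braids $\beta,\beta'$ let $\beta<\beta'$ mean that $\beta^{-1}\beta'=\operatorname{sh}^i(g)$ for some $i\ge0$ and some $\sigma_1$-positive $g$. This is Dehornoy's linear ordering of $B_\infty$ ([2]). By Theorem 1(ii), it extends the ordering of the special braids. Laver [8] proved that it well orders each $B_n^+$.

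The action of $B_n^+$ on special sequences extends to a partial action of $B_n$, in which $\sigma_i^{-1}$ acts when the $(i+1)$st entry divides the $i$th. Let $D(\vec a)$ be the set of braids in $B_n$ having an expression that acts on $\vec a$. Then
$$D(\vec a)=\{\beta\in B_n:(\Pi\vec a)\beta=\Pi\vec b\ \text{ for some special sequence }\vec b\text{ of length }n\}.$$
One inclusion comes from Lemma 2(ii). For the other, write $\beta=\gamma'\gamma^{-1}$ with $\gamma,\gamma'\in B_n^+$; then $\vec a\cdot\gamma'=\vec b\cdot\gamma$ by Lemma 3.

Laver's conjecture for $\mathcal A$ is that every $D(\vec a)$ is well ordered. See [4, Question 3.25] for the version with arbitrary braids as entries, and Miller [10] for the related problem on left divisors.

**Theorem 10.** *Laver's conjecture for $\mathcal A$ holds if and only if, for every $n$, the special braids in $B_n$ are well ordered by $<$.*

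*Proof.* A special braid $a\in B_n$ equals $\Pi(a,1,\dots,1)$, so it belongs to $D(1,\dots,1)$. This proves one direction.

Conversely, suppose $\beta_0>\beta_1>\cdots$ in $D(\vec a)\subseteq B_n$, with $(\Pi\vec a)\beta_k=\Pi\vec b_k$. By Lemma 3 the sequences $\vec b_k$ decrease lexicographically. After passing to a subsequence, there is an $i$ such that their first $i-1$ entries do not depend on $k$ and their $i$th entries strictly decrease. Let $\vec c_k$ be $\vec b_k$ with its first $i-1$ entries removed.

Then $\operatorname{sh}^{i-1}(\Pi\vec c_k)=h\beta_k$ for a fixed braid $h$. By (2), all the braids $\Pi\vec c_k$ lie in one $B_m$, where we may take $m\ge\max(n,2)$. Extend each $\vec c_k$ to length $m$ by adding $1$'s, which does not change its shifted product. By Lemma 5, the braids $T(\vec c_k,1)$ form an infinite descending sequence of special braids in $B_{2m+1}$. ∎

For a limit ordinal $\lambda$, let $\mathcal E_\lambda$ be the set of nontrivial elementary embeddings of $V_\lambda$ into itself. It is a shelf under $k*l=\bigcup_{\alpha<\lambda}k(l\cap V_\alpha)$. Write $\operatorname{cr}k$ for the critical point of $k$. For a limit ordinal $\alpha<\lambda$, write $k({<}\alpha)$ for $\sup\{k(\xi):\xi<\alpha\}$. The following facts are standard (see [7]):

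- $(k*l)\circ k=k\circ l$, and $\operatorname{cr}(k*l)=k(\operatorname{cr}l)$;
- $(k\circ l)({<}\alpha)=k({<}\,l({<}\alpha))$, and $k(l({<}\alpha))=(k*l)({<}\,k(\alpha))$;
- $k({<}\alpha)<k(\alpha)$ whenever $\operatorname{cf}\alpha\ge\operatorname{cr}k$.

Fix $j\in\mathcal E_\lambda$. For a special braid $u=t[1]$, let $\bar u=t[j]$. Let $C$ be the set of critical points of the embeddings $\bar u$. It is closed under each $\bar u$, and so it contains the increasing sequence $\kappa_m=j^m(\operatorname{cr}j)$.

**Theorem 11 (Laver [7, Theorem 10], using Steel [12]).** *$C$ has order type $\omega$.*

In $\mathcal A$ there are infinite sequences in which each term divides the one before. Indeed, letting $\sigma_1^3$ act on $(a,b)$ shows that $a*(b*c)$ is divisible by $((a*b)*a)*(a*b)$, which has the same form. The last theorem says that this cannot happen on a bounded number of strands. The comparison of ordinals in its proof is adapted from Lemma 13.2 and the proof of Theorem 13 in [7].

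**Theorem 12.** *Assume that some $\mathcal E_\lambda$ is nonempty. Then for no $n$ is there an infinite sequence $u_0,u_1,\dots$ of special braids in $B_n$ with $u_{i+1}$ dividing $u_i$ for all $i$.*

*Proof.* We may assume $n\ge2$.

**Lemma 12.1.** *If $u\in B_n$ is special and $m\ge n-1$, then $\bar u\circ j^m=j^{m+1}$. Hence $\bar u(\kappa_m)=\kappa_{m+1}$ and $\operatorname{cr}\bar u\le\kappa_{n-1}$.*

*Proof.* Write $u=\gamma'\gamma^{-1}$ with $\gamma,\gamma'\in B_n^+$. By Lemmas 2(ii) and 3,
$$(u,1,\dots,1)\cdot\gamma=(1,\dots,1)\cdot\gamma'.$$
The action of $B_n^+$ on a sequence of embeddings preserves its composition. So $\bar u\circ j^{n-1}=j^n$, and the rest follows. ∎

Suppose that $u_i=u_{i+1}*v_i$ for all $i$, with $u_i\in B_n$ and all these braids special. By (1), $\operatorname{sh}(v_i)\in B_{n+1}$, so $v_i\in B_n$ by (2). By Lemma 12.1 and Theorem 11, the ordinals $\operatorname{cr}\bar u_i$ take only finitely many values. Discarding an initial segment, we may assume that $\delta=\operatorname{cr}\bar u_0$ is the largest of them.

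Put $\mu_m=j^m({<}\delta)$, an ordinal of cofinality $\delta$. By Lemma 12.1,
$$\bar u({<}\mu_m)=\mu_{m+1}\qquad(u\in B_n\text{ special},\ m\ge n-1). \tag{4}$$

**Lemma 12.2.** *For every $i$:*

(i) *$\bar u_i(\mu_n)<\bar u_{i+1}(\mu_n)$;*

(ii) *if $\mu_{n+1}\le\xi<\bar u_{i+1}(\mu_n)$, then $\bar u_i(\xi)<\bar u_{i+1}(\xi)$.*

*Proof.* Let $k=\bar u_{i+1}$ and $l=\bar v_i$, so that $\bar u_i=k*l$. For $m\ge n-1$, (4) gives
$$k(\mu_{m+1})=k(l({<}\mu_m))=\bar u_i({<}\,k(\mu_m)).$$
So $\bar u_i(\xi)<k(\mu_{m+1})$ whenever $\xi<k(\mu_m)$.

For (i), take $m=n-1$ and $\xi=\mu_n$. This is allowed because $\operatorname{cf}\mu_{n-1}=\delta\ge\operatorname{cr}k$, whence $\mu_n=k({<}\mu_{n-1})<k(\mu_{n-1})$. For (ii), take $m=n$ and use $k(\mu_{n+1})\le k(\xi)$. ∎

Now let $k=\bar u_0$ and $\xi=(k*j)^n(\delta)$, a member of $C$. We have $k\circ j^n=(k*j)^n\circ k$, and $k$ is the identity below $\delta$. Therefore
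$$\mu_{n+1}=(k\circ j^n)({<}\delta)=(k*j)^n({<}\delta)\le\xi<(k*j)^n({<}\,k(\delta))=k(\mu_n).$$
By Lemma 12.2(i), $\xi<\bar u_i(\mu_n)$ for all $i$. By Lemma 12.2(ii), the ordinals $\bar u_i(\xi)$ form a strictly increasing sequence in $C$.

Choose $m\ge n-1$ with $\xi\le\kappa_m$. By Lemma 12.1, every $\bar u_i(\xi)$ is at most $\kappa_{m+1}$. So $C$ has infinitely many members below one of its members, contradicting Theorem 11. ∎

This falls short of Laver's conjecture. If $u<w$ are special braids in $B_n$, the chain of divisions leading from $u$ to $w$ may leave $B_n$, and the proof then has no bound on the critical points along it.
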